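# Estimation of a bounded mean with exact confidence and asymptotically optimum sample size

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mean $p$ of an unknown distribution on $[0,1]$ is to be estimated from sequential observations. A randomized estimator is constructed whose relative error has the same known law for every such distribution. Its confidence for a relative margin $\varepsilon$ can therefore be made exactly $1-\delta$. Its expected sample size adapts to the unknown variance $\sigma^2$ and is, to first order, the value $z^2\sigma^2/(\varepsilon p)^2$ suggested by the central limit theorem, $z$ being the two-sided normal quantile. The bounds are non-asymptotic and hold uniformly in the distribution and in $\delta$. Lower bounds show that the leading term cannot be reduced. The construction also applies to absolute error.

## 1. Introduction

Let $X_1,X_2,\ldots$ be independent observations from an unknown distribution $Q$ on $[0,1]$, with mean $p$ and variance $\sigma^2$. Bernoulli trials are the leading example. For $\mu_1,\mu_2>1$ and $p>0$, the *confidence* of an estimator $\hat p$ is $P[p/\mu_2\le\hat p\le p\mu_1]$. Put
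$$M=\mu_1\mu_2,\qquad \varepsilon=\frac{M-1}{M+1}.$$
The usual requirement $|\hat p-p|\le\varepsilon p$ corresponds to $\mu_1=1+\varepsilon$, $\mu_2=1/(1-\varepsilon)$. Let $Z$ be standard normal, let $T(x)=P[|Z|>x]$, and define $z$ by $T(z)=\delta$. If sample means were exactly normal, confidence $1-\delta$ would require
$$n^*=\frac{z^2\sigma^2}{\varepsilon^2p^2}\tag{1.1}$$
observations. This number is unknown to the experimenter, so the sample size $N$ has to be chosen sequentially.

Inverse binomial sampling observes Bernoulli trials until the $r$th success. Mendo and Hernando (2010) found the largest confidence that an estimator based on this scheme can guarantee for all $p$, and attained it under conditions on $M$. Huber (2017) randomized the scheme so that $p/\hat p$ has an exact gamma law for every $Q$, which makes the confidence exactly known. In both cases $\mathrm E[N]=r/p$, with $r\sim z^2/\varepsilon^2$ as $\varepsilon\to0$. This exceeds (1.1) by the factor $p/\sigma^2$, which is $1/(1-p)$ for Bernoulli trials and can be arbitrarily large.

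The procedures that adapt to the variance give up exactness, or else need a parametric model.

The rules of Chow and Robbins (1965) and Nádas (1969) are asymptotically efficient, but reach their nominal confidence only in the limit. Dagum, Karp, Luby and Ross (2000) guarantee the confidence for all $Q$, with a sample size that is optimum up to a constant factor. Huber (2022) pointed out that no way was known of obtaining the factor $1-p$ exactly for Bernoulli trials. His conservative two-stage rule approaches that factor when both $\varepsilon$ and $\delta$ tend to $0$. The two-stage procedure of Stein (1945) adapts to the variance and has an exactly known error law, but it needs normal observations.

For a fixed sample size, conservative intervals of asymptotically optimum random width are known (Romano and Wolf (2000); Austern and Mackey (2022)). They include the interval obtained from the test of Gaffke (2005), recently proved valid by Vlassis and Thomas (2026) and efficient by Ming et al. (2026).

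It is thus natural to ask whether exactness and efficiency are compatible when $Q$ is arbitrary. The answer does not appear to be known even for Bernoulli trials. This paper has two aims:

- to bound from below the expected sample size of any estimator with guaranteed confidence;
- to attain that bound, to first order, with an estimator whose error law does not depend on $Q$.

Section 2 gives the lower bounds. Section 3 constructs the estimator. The main result is Theorem 3, which implies that, for any $\eta\in(0,1/2]$ and $\delta\le1/4$, a confidence of exactly $1-\delta$ can be obtained for every $Q$ with
$$\sqrt{\mathrm E[N]}\le(1+\eta)\sqrt{n^*}+C\sqrt{\frac{\log(1/(\eta\delta))}{\varepsilon p}}.\tag{1.2}$$
Here and below, $C$ denotes an absolute constant, not always the same. Section 4 discusses the consequences and limitations of the results. All proofs are collected in Section 5.

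## 2. Limits on the sample size

A *sequential procedure* may use auxiliary random variables independent of the observations. It stops after an almost surely finite number $N\ge1$ of observations and returns a function of what it has seen. Whenever relative error is concerned, only distributions with $p>0$ are considered. An estimator *guarantees* confidence $1-\delta$ if its confidence is at least $1-\delta$ for every $Q$.

Let $Q_\theta$ be the distribution whose density with respect to $Q$ is proportional to $e^{\theta x}$, and let $\mathrm E_\theta$ denote expectation under $Q_\theta$.

**Theorem 1.** *Suppose that an estimator guarantees confidence $1-\delta$, with $\delta\le1/4$. The following hold for every $Q$.*

*(a) If $\varepsilon\le1/10$, then $\mathrm E[N]\ge\log(1/\delta)/(30\varepsilon p)$.*

*(b) If $\sigma>0$ and $\gamma=(\varepsilon p/\sigma^2)^{1/3}$, then*
$$\frac1{2\gamma}\int_{-\gamma}^{\gamma}\mathrm E_\theta[N]\,\mathrm d\theta\ge(1-C\gamma)\,n^*.$$

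Part (a) is, apart from the constant, due to Dagum et al. (2000). Part (b) is a non-asymptotic counterpart of the theorem of Stein and Wald (1947) for a normal mean. For $|\theta|\le\gamma$, the value of (1.1) at $Q_\theta$ is within a factor $e^{3\gamma}$ of its value at $Q$. Hence, for small $\gamma$, no estimator improves appreciably on (1.1) over this neighbourhood of $Q$.

An estimator with a fixed error law is subject to further restrictions. The two most natural laws do not allow adaptation to the variance, and boundedness cannot be replaced by a bound on the variance.

**Proposition 1.** *Let $H$ or $\hat p$ be the output of a sequential procedure.*

*(a) If $pH$ has a fixed gamma law with shape $r$ for all Bernoulli distributions, then $\mathrm E[N]\ge r/p$ for each of them.*

*(b) If $\hat p-p$ has the law of $sZ$ for all $Q$, then $\mathrm E[N]\ge1/(23s^2)$ for all $Q$.*

*(c) If $\hat p-p$ has the same law for all distributions on $[0,\infty)$ with variance at most $1$, then $\mathrm E[N]=\infty$ for every $Q$ on $[0,1]$.*

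A slight modification of the normal law will turn out to be enough. Fix $\Lambda\ge1$, put $\rho=e^{-\Lambda}$, and let
$$\zeta=Z+BL,\tag{2.1}$$
where $Z$, $B$ and $L$ are independent, $B$ is Bernoulli with parameter $\rho$, and $L$ has density $l(x)=e^{-|x|}/2$. The law of $\zeta$ is symmetric, has variance $1+2\rho$, and is within $\rho$ of the standard normal law in total variation. Its density is denoted by $f$, and its characteristic function is
$$\varphi(\xi)=e^{-\xi^2/2}\Big(1-\rho+\frac{\rho}{1+\xi^2}\Big).$$

For a given $s\in(0,1]$, the goal is a statistic $H$ such that
$$pH\ \text{ has the law of }\ 1+s\zeta\quad\text{for every }Q.\tag{2.2}$$
It plays the role that $N/r$ has in inverse binomial sampling. The associated estimator is
$$\hat p=\frac{\Omega}{H},\qquad\Omega=\mu_1(1-\varepsilon)=\frac{1+\varepsilon}{\mu_2},\tag{2.3}$$
with $\hat p=0$ if $H\le0$. It lies in $[p/\mu_2,p\mu_1]$ if and only if $|pH-1|\le\varepsilon$. Its confidence is therefore $P[|\zeta|\le\varepsilon/s]$, whatever $Q$ may be.

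The cost of (2.2) is governed by the two quantities
$$n_0=\frac{\sigma^2}{p^2s^2},\qquad n_1=\frac{\sqrt\Lambda}{ps}.\tag{2.4}$$

**Proposition 2.** *If (2.2) holds, then $\mathrm E[N]\ge n_0/(1+2\rho)$ for every $Q$. If also $3\le\Lambda\le1/(200s^2)$, then $\mathrm E[N]\ge n_1/60$ for every $Q$.*

## 3. An estimator with exact confidence

Absolute error is treated first. The observations will be turned into a centre $a$ and a finite list $\mathbf c=(c_j)$ such that
$$\mathrm E\Big[\prod_j(1+i\xi c_j)\,\Big|\,a\Big]=e^{i\xi(p-a)/s}\qquad\text{for all real }\xi.\tag{3.1}$$
Suppose that $V$ can then be drawn with characteristic function $\varphi(\xi)\prod_j(1+i\xi c_j)$. By (3.1), $a+sV-p$ has exactly the law of $s\zeta$. Writing $\partial$ for differentiation, the required density of $V$ is
$$f_{\mathbf c}=\prod_j(1-c_j\partial)\,f.$$
This function has integral $1$ and first moment $\sum_jc_j$. The difficulty is that it has to be non-negative for every possible outcome of the sampling.

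**Proposition 3.** *Let $0<w\le1/2$. If*
$$\sum_jc_j^2\le1-w,\qquad\max_j|c_j|\le\frac{w^2}{25\sqrt\Lambda},\tag{3.2}$$
*then $f_{\mathbf c}$ is a probability density.*

The following *sampling rule* enforces bounds of this type. Its parameters are a centre $a\in[0,1]$, a minimum rate $\nu>0$ and a speed $h>0$. An auxiliary time $t$ runs from $0$ to $1$. Observations $X_j$ are taken at the points $t_j$ of a point process with intensity $\lambda(t-)$, where $\lambda$ evolves as follows.

- Initially, $\lambda(0)=\nu$.
- At an observation, $b_j=(X_j-a)/\lambda(t_j-)$ is recorded, and $\lambda$ increases by $(X_j-a)^2/h$.
- Between observations, $1/\lambda$ increases at speed $h$ while $\lambda>\nu$. On reaching $\nu$, the rate stays there until the next observation.

**Proposition 4.** *Let $v=\mathrm E[(X_1-a)^2]$, and let $N'$ be the number of observations taken by this rule. Then, on every path,*
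$$|b_j|\le1/\nu,\qquad\sum_jb_j^2\le(h+1/\nu)^2.\tag{3.3}$$
*Moreover, for all real $\xi$,*
$$\mathrm E\prod_j(1+i\xi b_j)=e^{i\xi(p-a)},\tag{3.4}$$
*and*
$$\sqrt{\mathrm E[N']}\le\max\{\sqrt v/h,\sqrt\nu\}+\sqrt{2/h}.\tag{3.5}$$

The parameters of the rule are chosen from a pilot sample. An unrepresentative pilot raises the cost but does not affect the error law.

**Procedure A**, with scale $s>0$. Put $m=\lceil1/s\rceil$ and $\ell=\sqrt\Lambda/s$.

1. Let $a$ be the mean of $m$ observations. Let $\hat v$ be the mean of $(X_i-a)^2$ over $m$ further observations.
2. Run the sampling rule on new observations, with centre $a$ and
$$\nu=\max\{\hat v/s^2,\,400\ell\},\qquad w=5\sqrt{\ell/\nu},\qquad h=\frac{s}{1+2w}.\tag{3.6}$$
Put $c_j=b_j/s$.
3. Draw $V$ from $f_{\mathbf c}$ and return $\hat p_{\mathrm A}=a+sV$.

**Theorem 2.** *In Procedure A it always holds that $0<w\le1/4$ and*
$$\sum_jc_j^2\le1-2w,\qquad\max_j|c_j|\le\frac{w^2}{25\sqrt\Lambda},\tag{3.7}$$
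*so step 3 is well defined. For every $Q$, the error $\hat p_{\mathrm A}-p$ has the law of $s\zeta$, also conditionally on the pilot sample, and*
$$\mathrm E[N]\le\Big(\frac\sigma s+24\sqrt\ell\Big)^2+2.\tag{3.8}$$

For relative error, the added noise must have a scale that depends on the unknown $p$. The device of Huber (2017) provides one kind of noise with this property. Declare an observation $X_i$ a success with probability $X_i$, and sample until the first success. Add one independent standard exponential variable for each observation used. The sum $U$ will be called a *unit*. It takes $1/p$ observations on average, and $pU$ is standard exponential.

The next result shows that the noise needed here can be assembled from a moderate number of units.

**Proposition 5.** *Let $0<w\le1/4$, let $\mathbf c$ satisfy (3.7), and let $g$ be a translate of $f_{\mathbf c}$, with mean $y$. Define*
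$$D=\sqrt{1+y^2},\qquad J=\frac{25\sqrt\Lambda\,D}{w^2}+\frac{3D^2}{w},\qquad d_j=\frac DJ\Big(1+\frac jJ\Big)^{-2/3},\tag{3.9}$$
*and $g_k^\pm=\prod_{j=1}^k(1\pm d_j\partial)\,g$ for $k\ge0$. Then*
$$P[S=\pm1,\,K=k]=d_k\,g^\pm_{k-1}(0),\qquad k\ge1,\tag{3.10}$$
*is a probability distribution, and $\mathrm E[K]\le CJ$. If $E_1,E_2,\ldots$ are independent standard exponential variables, independent of $(S,K)$, then $S\sum_{j=1}^Kd_jE_j$ has density $g$.*

**Procedure R**, with scale $s\in(0,1]$.

1. Let $G$ be the mean of $r=\lceil1/s\rceil$ units.
2. Run steps 1 and 2 of Procedure A with scale $s/G$, obtaining $a$, $w$ and $\mathbf c$. With these held fixed, let $g$ be the density of $(1-Ga)/s-V$ when $V$ has density $f_{\mathbf c}$. This is a translate of $f_{-\mathbf c}$.
3. Draw $(S,K)$ from (3.10), generate new units $U_1,\ldots,U_K$, and return
$$H=G+sS\sum_{j=1}^Kd_jU_j.$$

Step 1 is a rough estimate of $1/p$ by inverse binomial sampling. Step 2 measures its residual $1-pG$, and step 3 adds that measurement divided by $p$.

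**Theorem 3.** *For every $s\in(0,1]$, every $\Lambda\ge1$ and every distribution $Q$ on $[0,1]$ with $p>0$, the output of Procedure R is such that $pH$ has exactly the law of $1+s\zeta$, and*
$$\mathrm E[N]\le\big(\sqrt{n_0}+C\sqrt{n_1}\big)^2.\tag{3.11}$$

In the range of $\Lambda$ stated in Proposition 2, Procedure R is thus within an absolute factor of the best procedure satisfying (2.2), at each individual $Q$. The factor tends to $1$ as $n_1/n_0$ and $\rho$ tend to $0$.

**Corollary 1.** *Let $\mu_1,\mu_2>1$, $0<\delta\le1/4$ and $0<\eta\le1/2$. Take $\rho=\eta\delta$, define $x$ by $P[|\zeta|>x]=\delta$, and run Procedure R with $s=\varepsilon/x$. Then the estimator (2.3) satisfies*
$$P[p/\mu_2\le\hat p\le p\mu_1]=1-\delta$$
*and (1.2), for every $Q$ with $p>0$. With the same $\rho$ and $s$, Procedure A satisfies, for every $Q$,*
$$P[|\hat p_{\mathrm A}-p|\le\varepsilon]=1-\delta,\qquad\sqrt{\mathrm E[N]}\le(1+\eta)\frac{z\sigma}{\varepsilon}+C\sqrt{\frac{\log(1/(\eta\delta))}{\varepsilon}}.$$

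## 4. Discussion

Since $\log(1/\delta)\le Cz^2$ for $\delta\le1/4$, inequality (1.2) gives
$$\sqrt{\mathrm E[N]/n^*}\le1+\eta+C\sqrt{\frac{\varepsilon p}{\sigma^2}\log\frac1\eta}.\tag{4.1}$$
Take $\eta=\varepsilon$. For every non-degenerate $Q$, the right-hand side tends to $1$ as $\varepsilon\to0$, uniformly in $\delta\le1/4$. Together with Theorem 1(b), this identifies the sharp leading constant in the problem of Dagum et al. (2000). It also shows that exact confidence costs no more, to first order, than guaranteed confidence. With $\eta$ fixed instead, (1.2) retains the order of their bound for all values of the parameters.

For Bernoulli trials, $\varepsilon p/\sigma^2=\varepsilon/(1-p)$. The choice $\eta=\varepsilon$ then gives
$$\mathrm E[N]\le(1+o(1))\frac{z^2(1-p)}{\varepsilon^2p}$$
as $\varepsilon\to0$, uniformly in $\delta\le1/4$ and $p\in(0,p_0]$, for any $p_0<1$. The factor $1-p$ sought by Huber (2022) is therefore obtained at every such confidence level, and the error law remains known. Proposition 1(a) shows that this was impossible with the gamma law.

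Theorem 2 is a distribution-free analogue of the result of Stein (1945). It can also be compared with the normal approximation. Fix $Q$ with $\sigma>0$, put $n=\sigma^2/s^2$, and let $s\to0$ with $\Lambda=o(n)$. Then $\mathrm E[N]\le(1+o(1))n$, and the error is within $e^{-\Lambda}$ of the law of $sZ$ in total variation. For the mean of $n$ observations, even the Kolmogorov distance to that law is in general of order $n^{-1/2}$.

Two extensions are immediate.

First, let $U$ and $U'$ be two more units and put $H'=\max\{H,s(U+U')\}$. Then $pH'$ has a known law and $\mathrm E[1/(pH')]\le1/s$. A known multiple of $1/H'$ is thus a positive, unbiased estimator of $p$ with a known law of relative error.

Second, consider any parameter that is the expectation of a $[0,1]$-valued function of finitely many observations. Its $U$-statistics on disjoint blocks of size $k$ are independent, lie in $[0,1]$, and have variance $\sigma_*^2/k+O(k^{-2})$, where $\sigma_*^2$ is the asymptotic variance (Hoeffding (1948)). Apply Procedure A to them, with $\Lambda$ fixed, $k\to\infty$ and $ks\to0$. The error is exactly distributed as $s\zeta$, at an expected cost of at most $(\sigma_*^2+o(1))/s^2$ observations.

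Several ingredients of the construction have earlier sources. For a constant rate, (3.4) is the identity behind the Poisson estimator (see Beskos et al. (2006)), and the same product appears in McLeish's (1974) proof of the martingale central limit theorem. That $1-c\partial$ inverts an exponential convolution is classical (Hirschman and Widder (1955)). Lou, Bresler and Pananjady (2024) use signed kernels to transform Erlang and Laplace location models approximately into other models. Proposition 5 is a representation by exponential stages in the sense of Cox (1955). The contributions here are the positivity in Proposition 3, with an arbitrarily small margin $w$, and a sampling rule that meets its hypotheses on every path at the efficient cost.

The results have limitations. The constants have not been optimized, and no advantage is claimed at moderate precision. The cross term $\sqrt{n_0n_1}$ in (3.11) is not shown to be necessary. When $\varepsilon p/\sigma^2$ is not small, no sharp constant is claimed. Finally, only observations are counted; the arithmetic needed to sample from $f_{\mathbf c}$ and from (3.10) is not.

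## 5. Proofs

Let $\mathrm{KL}$ denote Kullback–Leibler divergence. If the output of a sequential procedure has law $R$ under $Q$ and law $R'$ under $Q'$, then Wald's identity and the data-processing inequality give the standard bound
$$\mathrm E_Q[N]\;\mathrm{KL}(Q,Q')\ge\mathrm{KL}(R,R').\tag{5.1}$$
Let $Q^{t,x}$ be the mixture of $Q$, with weight $1-t$, and the point mass at $x$, with weight $t$. Then $\mathrm{KL}(Q,Q^{t,x})\le-\log(1-t)$.

Put $A(\theta)=\log\mathrm E[e^{\theta X_1}]$. The distribution $Q_\theta$ has mean $p_\theta=A'(\theta)$ and variance $\sigma_\theta^2=A''(\theta)$.

Three standard properties of the normal tail on $[0,\infty)$ will be used: $T$ is log-concave, $T(\sqrt x)$ is convex, and $T(x)e^{x^2/2}$ is decreasing. Since $T(0)=1$, they imply $T(kx)\le T(x)^k$ for $k\ge1$, and $T(x)\le e^{-x^2/2}$.

**Proof of Theorem 1.** (a) Let $t=5\varepsilon p\le1/2$. Take $Q'=Q^{t,1}$ if $p\le1/2$, and $Q'=Q^{t,0}$ otherwise. In the first case the mean of $Q'$ is at least $(1+5\varepsilon/2)p>Mp$. In the second it is at most $(1-5\varepsilon/2)p<p/M$.

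Hence the event $\hat p\in[p/\mu_2,p\mu_1]$ has probability at least $1-\delta$ under $Q$ and at most $\delta$ under $Q'$. Since $\mathrm{KL}(Q,Q')\le2t$, (5.1) gives
$$10\varepsilon p\,\mathrm E[N]\ge(1-2\delta)\log\frac{1-\delta}\delta\ge\frac13\log\frac1\delta.$$

(b) By enlarging $C$, it can be assumed that $\gamma$ is below a small absolute constant. Note that $\varepsilon\le\gamma^3$, because $\sigma^2\le p$.

For $|\theta|\le\gamma$, the density $\mathrm dQ_\theta/\mathrm dQ$ lies in $[e^{-\gamma},e^\gamma]$, and hence so do $p_\theta/p$ and $\sigma_\theta^2/\sigma^2$. The derivative of $\log p_\theta$ is thus at least $e^{-2\gamma}\sigma^2/p$. Consequently, the values $\theta\in[-\gamma,\gamma]$ with $p_\theta/\mu_2\le\hat p\le p_\theta\mu_1$ form an interval of length at most $2\tau$, where
$$\tau=\frac{e^{2\gamma}p\log M}{2\sigma^2}=(1+O(\gamma))\gamma^3.$$
Let $t$ be its midpoint, or $0$ if it is empty.

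Give $\theta$ the uniform distribution on $[-\gamma,\gamma]$. For the rest of this proof, $P$ and $\mathrm E$ refer to the joint law of $\theta$ and the data, the latter including the auxiliary variables. Put $k=1/\gamma$ and
$$\mathcal M=\{|\theta-t|>\tau\},\qquad\mathcal I=\{|t|\le\gamma-k\tau\}.$$
The guarantee gives $P[\mathcal M]\le\delta$.

The posterior density $\pi$ is proportional to $\exp\{\theta\sum_{i\le N}X_i-NA(\theta)\}$ on $[-\gamma,\gamma]$. Put $\kappa=e^\gamma\sigma^2N$. On $\mathcal I$, the function $u\mapsto\pi(t+u)e^{\kappa u^2/2}$ is log-convex on $[-k\tau,k\tau]$. Its even part is therefore convex, and so non-decreasing on $[0,k\tau]$. With $\beta=T(\tau\sqrt\kappa)$, it follows that on $\mathcal I$
$$P[\mathcal M^c\mid\text{data}]\le\frac{\int_{-\tau}^{\tau}\pi(t+u)\,\mathrm du}{\int_{-k\tau}^{k\tau}\pi(t+u)\,\mathrm du}\le\frac{1-T(\tau\sqrt\kappa)}{1-T(k\tau\sqrt\kappa)}\le\frac{1-\beta}{1-\beta^k}.$$
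By concavity of $x\mapsto1-\beta^x$, this yields
$$P[\mathcal M\mid\text{data}]\ge\beta\,\frac{1-\beta^{k-1}}{1-\beta^k}\ge(1-\gamma)\beta\qquad\text{on }\mathcal I.$$

Let $\mathcal E=\mathcal I\cup\mathcal M$. Outside $\mathcal E$, one has $|\theta|>\gamma-(k+1)\tau$. Hence $P[\mathcal E]\ge1-(k+1)\tau/\gamma=1-O(\gamma)$. Using $\beta\le1$ on $\mathcal M\setminus\mathcal I$, and then Jensen's inequality,
$$\delta\ge(1-\gamma)\,\mathrm E[\beta1_{\mathcal E}]\ge(1-\gamma)P[\mathcal E]\,T(x),\qquad\text{where }x=\Big(\frac{\tau^2e^\gamma\sigma^2\mathrm E[N]}{P[\mathcal E]}\Big)^{1/2}.$$
Thus $T(x)\le(1+O(\gamma))\delta$. If $x<z$, then also $T(x)\ge\delta e^{(z^2-x^2)/2}$. In every case, since $z>1$,
$$x^2\ge z^2-O(\gamma)\ge(1-O(\gamma))z^2.$$
Substituting the value of $\tau$ gives $\mathrm E[N]\ge(1-O(\gamma))z^2/(\gamma^6\sigma^2)=(1-O(\gamma))n^*$. ∎

**Proof of Proposition 1.** (a) Apply (5.1) to Bernoulli distributions with means $p$ and $p'$. The divergence between the observations is $p\log(1/p')+O(1)$ as $p'\to0$. That between the outputs is $r\{\log(p/p')+p'/p-1\}$. Letting $p'\to0$ gives the result.

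(b) Take $Q'=Q^{1/2,x}$, where $x\in\{0,1\}$ and $|x-p|\ge1/2$. The means differ by at least $1/4$, so (5.1) gives $\mathrm E[N]\log2\ge1/(32s^2)$.

(c) Let $\chi$ be the characteristic function of the error, and choose $\xi\ne0$ with $\chi(\xi)\ne0$. For any $x>1$, the variance of $Q^{t,x}$ is at most $1$ when $t$ is small. Run the procedure on a sample from $Q$, and again after replacing each observation by $x$ independently with probability $t$, using the same auxiliary variables. The outputs differ with probability at most $t\,\mathrm E[N]$. Therefore
$$|\chi(\xi)|\,|e^{i\xi t(x-p)}-1|\le2t\,\mathrm E[N].$$
Divide by $t$, let $t\to0$, and then let $x\to\infty$. ∎

**Proof of Proposition 2.** For the first bound, assume $\sigma>0$ and apply (5.1) with $Q'=Q_\theta$. As $\theta\to0$,
$$\mathrm{KL}(Q,Q_\theta)=A(\theta)-\theta p=\sigma^2\theta^2/2+O(|\theta|^3).$$
Use the variational inequality $\mathrm{KL}(R,R')\ge\mathrm E_R[\Phi]-\log\mathrm E_{R'}[e^\Phi]$ with
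$$\Phi=\frac{u(p_\theta H-1)}{s},\qquad u=\frac{\theta\sigma^2}{ps(1+2\rho)}.$$
By (2.2),
$$\mathrm{KL}(R,R')\ge\frac us\Big(\frac{p_\theta}p-1\Big)-\log\mathrm E[e^{u\zeta}]=\frac{\theta^2\sigma^4}{2p^2s^2(1+2\rho)}+O(|\theta|^3).$$
Letting $\theta\to0$ proves the first bound.

For the second, take $\varepsilon=s\sqrt{2\Lambda}\le1/10$. The estimator (2.3) fails with probability at most $T(\sqrt{2\Lambda})+\rho\le2e^{-\Lambda}<1/4$. Theorem 1(a) then gives
$$\mathrm E[N]\ge\frac{\Lambda-\log2}{30\,ps\sqrt{2\Lambda}}\ge\frac{n_1}{60}.\qquad∎$$

For the proof of Proposition 3, let $q$ be the result of applying $\prod_j(1-c_j\partial)$ to the normal density with mean $-\sum_jc_j$ and variance $w+\sum_jc_j^2$. For complex $\omega$,
$$\Psi(\omega):=\int e^{\omega u}q(u)\,\mathrm du=e^{w\omega^2/2}\prod_j(1+c_j\omega)e^{-c_j\omega+c_j^2\omega^2/2}.\tag{5.2}$$
Expanding at $\omega=0$ shows that $\int q=1$ and $\int u^2q(u)\,\mathrm du=w$. Write $q=q_+-q_-$ for the decomposition into positive and negative parts.

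**Lemma 1.** *Under the hypotheses of Proposition 3, $q_-(u)\le(\rho/20)e^{-2|u|}$ for all real $u$.*

**Proof.** Put $F(\omega)=\log(1+\omega)-\omega+\omega^2/2$ and $\Theta=5\sqrt\Lambda/w$. For real $|\theta|\le\Theta$, (3.2) gives $|c_j\theta|\le w/5\le1/10$. On this range define
$$\psi(\theta)=\log\Psi(\theta)=\frac{w\theta^2}2+\sum_jF(c_j\theta).$$
For real $|x|\le1/10$, one has $|F''(x)|=|1-(1+x)^{-2}|\le5|x|/2$. Since $\sum_jc_j^2\le1$, it follows that
$$\psi(0)=\psi'(0)=0,\qquad w/2\le\psi''(\theta)\le3w/2\quad\text{for }|\theta|\le\Theta.\tag{5.3}$$

Put $c_j'=c_j/(1+c_j\theta)$. Substituting $1+c_j(\theta+i\xi)=(1+c_j\theta)(1+i\xi c_j')$ in (5.2) gives the identity
$$\Psi(\theta+i\xi)=\exp\{\psi(\theta)+i\xi\psi'(\theta)-\xi^2\psi''(\theta)/2\}\,R_\theta(\xi),\qquad R_\theta(\xi)=\exp\sum_jF(i\xi c_j').$$
For real $y$,
$$\operatorname{Re}F(iy)=\tfrac12\{\log(1+y^2)-y^2\}\le0,\qquad|F(iy)|\le|y|^3/3,$$
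the latter because $F'(\omega)=\omega^2/(1+\omega)$. Hence
$$|R_\theta(\xi)|\le1,\qquad|R_\theta(\xi)-1|\le\frac{|\xi|^3}3\Big(\frac{10}9\Big)^3\max_j|c_j|\le\frac{w^2|\xi|^3}{50}.\tag{5.4}$$
Fourier inversion of $e^{\theta u}q(u)$ yields
$$q(u)=\frac{e^{\psi(\theta)-\theta u}}{2\pi}\int e^{i\xi(\psi'(\theta)-u)-\xi^2\psi''(\theta)/2}R_\theta(\xi)\,\mathrm d\xi.\tag{5.5}$$

At $u=\psi'(\theta)$, the real number (5.5) is a positive multiple of $\mathrm E[R_\theta(Z/\sqrt{\psi''(\theta)})]$. By (5.3), (5.4) and $\mathrm E|Z|^3<2$, this expectation differs from $1$ by at most $(w^2/25)(2/w)^{3/2}<1$. Thus $q>0$ on $[\psi'(-\Theta),\psi'(\Theta)]$.

For $u\ge\psi'(\Theta)$, use (5.5) with $\theta=\Theta>2$ and $|R_\Theta|\le1$. This gives
$$e^{2u}|q(u)|\le(\pi w)^{-1/2}\exp\{\psi(\Theta)-(\Theta-2)\psi'(\Theta)\}.$$
By (5.3) and $\Theta-2\ge4\sqrt\Lambda/w$, the exponent equals
$$\int_0^\Theta(2-\theta)\psi''(\theta)\,\mathrm d\theta\le3w-\frac{w(\Theta-2)^2}4\le\frac32-\frac{4\Lambda}w\le-\Lambda+\frac52-\frac4w.$$
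The function $(\pi w)^{-1/2}e^{5/2-4/w}$ increases on $(0,1/2]$ and is less than $1/20$ at $w=1/2$. Therefore $e^{2u}|q(u)|\le\rho/20$. The range $u\le\psi'(-\Theta)$ follows on replacing $\mathbf c$ by $-\mathbf c$. ∎

**Proof of Proposition 3.** The Fourier transform of $f_{\mathbf c}$ factors as
$$\varphi(\xi)\prod_j(1+i\xi c_j)=\Psi(i\xi)\Big(1-\rho+\frac\rho{1+\xi^2}\Big)\exp\Big\{i\xi\sum_jc_j-\frac{\xi^2}2\Big(1-w-\sum_jc_j^2\Big)\Big\}.$$
By (3.2), the last factor is the characteristic function of a possibly degenerate normal law. It is therefore enough to show that $(1-\rho)q+\rho\,q*l\ge0$.

The Laplace density satisfies
$$\tfrac34-u^2\le1-|u|\le e^{-|u|}\le\frac{l(x-u)}{l(x)}\le e^{|u|}.$$
Using $q_+=q+q_-$, the moments of $q$, and Lemma 1,
$$\begin{aligned}\frac{(q*l)(x)}{l(x)}&\ge\int\big(\tfrac34-u^2\big)q_+(u)\,\mathrm du-\int e^{|u|}q_-(u)\,\mathrm du\\&\ge\tfrac34-w-\int\big(u^2+e^{|u|}\big)q_-(u)\,\mathrm du\\&\ge\tfrac14-\tfrac1{20}\big(\tfrac12+2\big)=\tfrac18.\end{aligned}$$
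Hence $\rho\,(q*l)(x)\ge\rho e^{-|x|}/16\ge q_-(x)$, again by Lemma 1. ∎

**Proof of Proposition 4.** After $k$ observations the rate is at most $\nu+k/h$. The number of observations is therefore dominated by a linear birth process, and $\mathrm E[N']<\infty$. For predictable $\Phi$, either non-negative or integrable, the compensation formula (Brémaud (1981), Chapter VIII) states that
$$\mathrm E\sum_j\Phi(t_j,X_j)=\mathrm E\int_0^1\lambda(t)\int\Phi(t,x)\,Q(\mathrm dx)\,\mathrm dt.\tag{5.6}$$

The first bound in (3.3) follows from $\lambda\ge\nu$. At the $j$th observation, write $\lambda=\lambda(t_j-)$ and $Y=(X_j-a)^2\le1$. The reciprocal of the rate falls by
$$\frac{Y}{\lambda(h\lambda+Y)}\ge\frac{Y}{\lambda(h\lambda+1)}\ge\frac{b_j^2}{h+1/\nu}.\tag{5.7}$$
This reciprocal starts at $1/\nu$ and stays positive. The sum of its falls is thus at most
$$\frac1\nu+h\int_0^11_{\{\lambda(t)>\nu\}}\,\mathrm dt.\tag{5.8}$$
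Together with (5.7), this proves the second bound in (3.3).

Let $\Pi_t=\prod_{t_j\le t}(1+i\xi b_j)$. It is bounded, because $|\Pi_t|\le\exp(\xi^2\sum_jb_j^2/2)$. Its jump at $t_j$ is $i\xi\,\Pi_{t_j-}(X_j-a)/\lambda(t_j-)$. The rate cancels in (5.6), leaving
$$\mathrm E[\Pi_t]=1+i\xi(p-a)\int_0^t\mathrm E[\Pi_u]\,\mathrm du.$$
This proves (3.4).

It remains to bound $\bar n=\mathrm E[N']=\mathrm E\int_0^1\lambda(t)\,\mathrm dt$. Put
$$\alpha=\mathrm E\int_0^11_{\{\lambda(t)=\nu\}}\,\mathrm dt,\qquad\lambda_*=v/h^2,\qquad x=\bar n+1/h.$$
While $\lambda>\nu$, the process $\log\lambda$ decreases at speed $h\lambda$. Its jumps are at most $Y/(h\lambda)$, so by (5.6) their sum has expectation at most $v/h$. Since $\lambda(1)\ge\lambda(0)$,
$$h\,\mathrm E\int_0^1\lambda(t)1_{\{\lambda(t)>\nu\}}\,\mathrm dt\le\frac vh,\qquad\text{that is,}\qquad\bar n\le\lambda_*+\nu\alpha.\tag{5.9}$$
Next, (5.6)–(5.8) and Jensen's inequality give
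$$\frac1\nu+h(1-\alpha)\ge\mathrm E\int_0^1\frac{v}{h\lambda(t)+1}\,\mathrm dt\ge\frac v{hx}.$$
Equivalently, $\nu\alpha\le\nu+1/h-\nu\lambda_*/x$. Substituting this into (5.9) gives $x\le\lambda_*+\nu+2/h-\nu\lambda_*/x$, or
$$(x-\lambda_*)(x-\nu)\le2x/h.$$
Let $x_0=\max\{\lambda_*,\nu\}$. If $x>x_0$, then $x-x_0\le\sqrt{2x/h}$, and hence
$$\sqrt x-\sqrt{x_0}\le\frac{x-x_0}{\sqrt x}\le\sqrt{2/h}.$$
Since $\bar n\le x$, (3.5) follows. If $x\le x_0$, it is immediate. ∎

**Proof of Theorem 2.** From (3.6), $w\le1/4$ and $1/(s\nu)=w^2/(25\sqrt\Lambda)$. The bound on $|c_j|$ in (3.7) thus follows from (3.3). By convexity, $(1+2w)^{-2}\le1-20w/9$ on $[0,1/4]$. Hence
$$\sum_jc_j^2\le\Big(\frac1{1+2w}+\frac{w^2}{25}\Big)^2\le1-\frac{20w}9+\frac{3w^2}{25}\le1-2w.$$
This proves (3.7), and Proposition 3 applies.

By (3.4),
$$\mathrm E[e^{i\xi V}\mid\text{pilot}]=\varphi(\xi)\,\mathrm E\Big[\prod_j(1+i\xi c_j)\,\Big|\,\text{pilot}\Big]=\varphi(\xi)e^{i\xi(p-a)/s}.$$
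Therefore $(\hat p_{\mathrm A}-p)/s=V-(p-a)/s$ has conditional characteristic function $\varphi$, as claimed.

For the sample size, put $v=\sigma^2+(a-p)^2$ and $\Delta=|\sqrt{\hat v}-\sqrt v|/s$. Then $\sqrt v/s\le\sqrt\nu+\Delta$ and $w\sqrt\nu=5\sqrt\ell$. It follows that
$$\frac{\sqrt v}h=(1+2w)\frac{\sqrt v}s\le\frac{\sqrt v}s+\frac\Delta2+10\sqrt\ell,\qquad\sqrt\nu\le\frac{\sqrt v}s+\Delta+20\sqrt\ell.$$
Also $2/h\le3\ell$. Thus (3.5) gives
$$\sqrt{\mathrm E[N'\mid\text{pilot}]}\le\frac{\sqrt v}s+\Delta+22\sqrt\ell.\tag{5.10}$$

Given $a$, the variable $\hat v$ is the mean of $m$ independent $[0,1]$-valued variables with mean $v$. Hence, if $v>0$,
$$\mathrm E[(\sqrt{\hat v}-\sqrt v)^2\mid a]\le\frac{\operatorname{Var}[\hat v\mid a]}v\le\frac1m.$$
If $v=0$, the left-hand side is $0$. So $\mathrm E[\Delta^2]\le1/(ms^2)\le\ell$. Moreover, $\mathrm E[v]=\sigma^2(1+1/m)$ and $\sigma\le1/2$, which gives $\sqrt{\mathrm E[v]}/s\le\sigma/s+\sqrt\ell/2$.

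Minkowski's inequality applied to (5.10) now yields $\sqrt{\mathrm E[N']}\le\sigma/s+23.5\sqrt\ell$. Adding the $2m\le2\ell+2$ pilot observations proves (3.8). ∎

**Proof of Proposition 5.** By (3.9),
$$d_j\le\frac DJ\le\frac{w^2}{25\sqrt\Lambda},\qquad\sum_{j\ge1}d_j^2\le\frac{D^2}{J^2}\int_0^\infty(1+x/J)^{-4/3}\,\mathrm dx=\frac{3D^2}J\le w.$$
For every $k$, the list $\mathbf c'=(\mathbf c,-d_1,\ldots,-d_k)$ therefore satisfies (3.2). Since $g_k^+$ is a translate of $f_{\mathbf c'}$, it is a probability density. Its mean is $y-\Sigma_k$, where $\Sigma_k=d_1+\cdots+d_k$.

If $V'$ has density $f_{\mathbf c'}$ and is independent of the $E_j$, then $V'-\sum_jc_j'E_j$ has characteristic function $\varphi$. By Jensen's inequality, the fourth central moment of $g_k^+$ is thus at most $\mathrm E[\zeta^4]=3+36\rho\le17$. For $k\ge64J$,
$$\Sigma_k\ge kd_k\ge\tfrac12D(k/J)^{1/3}\ge2D,$$
so that $\Sigma_k-y\ge\frac14(k/J)^{1/3}$. Markov's inequality then gives
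$$\int_0^\infty g_k^+(x)\,\mathrm dx\le C(J/k)^{4/3}\qquad\text{for }k\ge64J.\tag{5.11}$$

Put $I_k(\xi)=\int_0^\infty e^{i\xi x}g_k^+(x)\,\mathrm dx$. Integration by parts gives
$$I_k(\xi)=(1-i\xi d_k)I_{k-1}(\xi)-d_kg_{k-1}^+(0).$$
Iterating this relation,
$$I_0(\xi)=\sum_{k=1}^n\frac{d_kg^+_{k-1}(0)}{\prod_{j\le k}(1-i\xi d_j)}+\frac{I_n(\xi)}{\prod_{j\le n}(1-i\xi d_j)}.$$
The last term has modulus at most $I_n(0)$, which tends to $0$ by (5.11). Hence the restriction of $g$ to $(0,\infty)$ is the mixture of the laws of $\sum_{j\le k}d_jE_j$, with the non-negative weights $d_kg^+_{k-1}(0)$. Taking $\xi=0$ shows that the weights with $k>n$ add up to $I_n(0)$.

The same argument applied to $g(-x)$ treats the negative half-line, with weights $d_kg^-_{k-1}(0)$. This proves that (3.10) is a probability distribution and that the stated representation holds. Finally, $P[K>k]\le C(J/k)^{4/3}$ for $k\ge64J$. Since $J\ge1$, summing over $k$ gives $\mathrm E[K]\le CJ$. ∎

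**Proof of Theorem 3.** For the purposes of the proof, complete Procedure A in step 2 by drawing $V$. Put
$$W=\frac{1-Ga}s-V=\frac{1-G\hat p_{\mathrm A}}s,\qquad\Gamma=pG.$$
Let $\mathcal G$ be the $\sigma$-field generated by $G$ and the pilot sample. By Theorem 2, $\hat p_{\mathrm A}=p+(s/G)\zeta'$, where $\zeta'$ has the law of $\zeta$ and is independent of $\mathcal G$. Thus
$$W=\frac{1-\Gamma}s-\zeta'.\tag{5.12}$$

Given the data of steps 1 and 2, $W$ has density $g$. By Proposition 5, so does $W'=S\sum_{j\le K}d_j\,pU_j$. Hence $(\Gamma,W')$ and $(\Gamma,W)$ have the same law. It follows that $pH=\Gamma+sW'$ is distributed as $\Gamma+sW=1-s\zeta'$. Since $\zeta$ is symmetric, this proves the first assertion.

For the sample size, note that $r\Gamma$ is a standard gamma variable with shape $r\ge1/s$. Therefore
$$\mathrm E[\Gamma]=1,\qquad\mathrm E[\Gamma^2]\le1+s,\qquad\mathrm E[(\Gamma-1)^4]=\frac3{r^2}+\frac6{r^3}\le9s^2.\tag{5.13}$$
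Put $\kappa=n_0/n_1=\sigma^2/(ps\sqrt\Lambda)$. Then $\kappa\le1/s$, because $\sigma^2\le p$. Also $n_1\ge1$.

Step 1 takes $r/p\le2n_1$ observations on average.

By (3.8), the expected cost of step 2 given $G$ is at most $(\Gamma\sqrt{n_0}+24\sqrt{\Gamma n_1})^2+2$. By Minkowski's inequality, (5.13) and $sn_0\le n_1$, its unconditional expected cost is at most
$$\big(\sqrt{n_0(1+s)}+24\sqrt{n_1}\big)^2+2\le\big(\sqrt{n_0}+25\sqrt{n_1}\big)^2+2.$$

Step 3 takes $\mathrm E[K]/p\le C\,\mathrm E[J]/p$ observations on average. The mean $y$ of $g$ is the conditional expectation of $W$ given the data of steps 1 and 2. Hence (5.12) and Jensen's inequality give
$$\mathrm E[D^2\mid\mathcal G]\le1+\mathrm E[W^2\mid\mathcal G]\le\Xi,\qquad\text{where }\Xi=3+\frac{(1-\Gamma)^2}{s^2}.$$
By (5.13), $\sqrt{\mathrm E[\Xi^2]}\le6/s$.

The variable $w$ is $\mathcal G$-measurable. From (3.6) with scale $s/G$,
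$$w^{-2}=\max\Big\{16,\frac{G\hat v}{25s\sqrt\Lambda}\Big\}.$$
Since $\mathrm E[\hat v\mid G]\le2\sigma^2$, it follows that $\mathrm E[w^{-2}\mid G]\le16+\kappa\Gamma$. Condition first on $\mathcal G$ and then on $G$, and apply the Cauchy–Schwarz inequality. This gives
$$\mathrm E[D/w^2]\le\mathrm E\big[\sqrt\Xi\,(16+\kappa\Gamma)\big]\le\frac{C(1+\kappa)}{\sqrt s},$$
$$\mathrm E[D^2/w]\le\mathrm E\big[\Xi\sqrt{16+\kappa\Gamma}\,\big]\le\frac{C(1+\sqrt\kappa)}s.$$
As $\kappa\le1/s$ and $s\le1$, the first bound is also at most $C(1+\sqrt\kappa)/s$. By (3.9), the expected cost of step 3 is thus at most
$$\frac{C\sqrt\Lambda\,(1+\sqrt\kappa)}{ps}=C\big(n_1+\sqrt{n_0n_1}\big).$$
Adding the three costs proves (3.11). ∎

**Proof of Corollary 1.** Here $\Lambda=\log(1/(\eta\delta))>1$. Since $P[|Z+u|>x]\ge T(x)$ for every real $u$, (2.1) gives
$$T(x)\le\delta\le T(x)+\rho.$$
The first inequality shows that $x\ge z>1$, and hence $s<1$. The statements about confidence now follow from Theorems 2 and 3 and from (2.3).

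The second inequality gives $T(x)\ge(1-\eta)\delta\ge\rho$, and so $x\le\sqrt{2\Lambda}$. Moreover, $T(x)\le\delta e^{-(x^2-z^2)/2}$. Using $\eta\le1/2$ and $z^2\ge1.32$, this yields
$$x^2\le z^2-2\log(1-\eta)\le z^2+2\eta+2\eta^2\le(1+\eta)^2z^2.$$
Consequently, $1/s\le(1+\eta)z/\varepsilon$ and $\sqrt\Lambda/s\le\sqrt2\,\Lambda/\varepsilon$. Substituting these bounds into (3.11) and (3.8) completes the proof. ∎
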